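\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title[Centers and cyclicity of piecewise quadratic systems]{On the center problem and the cyclicity of piecewise planar quadratic differential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34C07, 34A36; Secondary: 34C05, 37G15.}
\keywords{Center problem, cyclicity, reversibility, Liouvillian first integral, non-smooth differential system.}

\begin{abstract}
We study the whole class of piecewise quadratic systems with two zones separated by a straight line. We prove that every center on that line, degenerate or not, is algebraically reversible or has a piecewise Liouvillian first integral. For points formed by foci and folds, we replace the Lyapunov constants by algebraic quantities and show that an explicit number of them decides the center problem. The same number bounds the crossing limit cycles that bifurcate from such a point, at all orders of perturbation, as long as the foci remain on the line. The number is very large, but it seems to be the first upper bound for this class. The proofs rest on a change of variables that takes a quadratic system to Li\'enard form and fixes each point of the separation line.
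\end{abstract}

\maketitle

\section{Introduction}

The local part of Hilbert's 16th problem asks which singular points of polynomial systems are centers, and how many limit cycles can bifurcate from a center or a focus. For quadratic systems both answers are classical. Dulac \cite{Dul} showed that the non-degenerate centers are integrable in closed form, and Bautin \cite{Bau} proved that at most three limit cycles bifurcate. In higher degree symmetry is a second source of centers. The alternative between integrability and reversibility was put forward by \.Zo\l\k{a}dek \cite{Zol} in his study of cubic systems.

We address the same two questions for the \emph{piecewise quadratic systems}
\begin{equation}\label{eq:Z}
Z(x,y)=\begin{cases}Z^+(x,y),& y\geq0,\\ Z^-(x,y),& y\leq0,\end{cases}
\end{equation}
where $Z^\pm=(P^\pm,Q^\pm)$ are real polynomial vector fields of degree at most two. We write $\Sigma=\{y=0\}$ and only deal with orbits that cross $\Sigma$, in the sense of Filippov \cite{Fil}.

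For piecewise linear systems upper bounds are available. There are at most eight crossing limit cycles \cite{CFN}, and the recent preprint \cite{XY} obtains the sharp value three. In degree two, centers have been determined in particular families by computing Lyapunov constants. See Gasull and Torregrosa \cite{GT}, Tian and Yu \cite{TY}, da Cruz and Torregrosa \cite{CT}, and Li, Chen, and Zhang \cite{LCZ}. Braun, da Cruz, and Torregrosa \cite{BCT} obtained $12$ small limit cycles by perturbing some of these centers, which is the record listed in \cite{AN}. They point out two obstacles: finitely many Taylor coefficients do not tell them whether a term of the difference function vanishes identically, and their technique gives no upper bounds. We know of no description of the centers of the full family \eqref{eq:Z}, and of no explicit upper bound for the order of its weak foci or for their cyclicity.

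To state our results we need some definitions. The origin is \emph{monodromic} if, after reversing time if necessary, two conditions hold. First, $xQ^\pm(x,0)>0$ for small $x\neq0$. Second, for small $r>0$ the forward orbit of $Z^+$ and the backward orbit of $Z^-$ through $(r,0)$ return to $\Sigma$ at points $(\phi^\pm(r),0)$, with $\phi^\pm(r)<0$, along arcs that shrink to the origin as $r\to0$. The \emph{difference function} is $\Delta=\phi^+-\phi^-$, and the origin is a \emph{center} if $\Delta\equiv0$.

A quadratic polynomial only changes sign at simple zeros. So, multiplying $Z^\pm$ by positive constants, we assume
\begin{equation}\label{eq:norm}
Q^\pm(x,0)=x+b^\pm x^2.
\end{equation}
If $b^\pm\ne0$, then $Z^\pm$ has a second contact point $q^\pm=(-1/b^\pm,0)$ with $\Sigma$. We call $Z^\pm$ \emph{exceptional} if $b^\pm=0$, or $q^\pm$ is an equilibrium of $Z^\pm$, or $q^\pm$ lies on an invariant algebraic curve of $Z^\pm$. A \emph{reversing map} is a homeomorphism from a neighborhood of the origin in $\{y\ge0\}$ onto one in $\{y\le0\}$ that is the identity on $\Sigma$ and, off $\Sigma$, sends orbits of $Z^+$ to orbits of $Z^-$. A function is \emph{Liouvillian} if it is obtained from rational functions by algebraic extensions, exponentials, and primitives of closed $1$-forms, see \cite{Sin}.

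\begin{theorem}\label{thm:centers}
If the origin is a center of a piecewise quadratic system \eqref{eq:Z}, then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is an affine reversing map.
\item[(b)] There is a semialgebraic reversing map, and both $Z^+$ and $Z^-$ are exceptional.
\item[(c)] Both $Z^+$ and $Z^-$ have non-constant Liouvillian first integrals, and these form a continuous first integral of $Z$ on an annulus of periodic orbits, which can be taken arbitrarily close to the origin.
\end{enumerate}
\end{theorem}

Conversely, a monodromic point satisfying (a), (b), or (c) is a center; for (c) see Proposition~\ref{prop:criterion}. No hypothesis is made on the linear parts. The theorem also gives a rigidity property: if $Z^+$ is neither exceptional nor Liouvillian integrable, the only quadratic fields that complete it to a center have the orbits of an affine mirror image of $Z^+$.

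An example of (b) is obtained from a field $Z^+$ with the invariant line $y=-1$, taking as $Z^-$ its image under $(x,y)\mapsto(x,-y)/(1+y)$, with time rescaled. The center $Z^+=(-y,x)$, $Z^-=(-y+x^2,x)$ satisfies only (c), because its lower arcs lie on the transcendental level curves of $e^{-2y}(x^2-y-1/2)$.

We call a monodromic point \emph{elementary} if each of $Z^\pm$ has there either an invisible fold or a \emph{focus}, by which we mean any equilibrium with non-real eigenvalues. Then $\Delta$ is analytic at $r=0$. Its Taylor coefficients, the Lyapunov constants, in general involve $\pi$ and exponentials.

\begin{theorem}\label{thm:order}
For an elementary monodromic point of \eqref{eq:Z} there are numbers $c_1,c_2,\ldots$, obtained from the coefficients of $Z$ by arithmetic operations and at most two square roots, such that the first non-zero $c_n$ has the same index and sign as the first non-zero Taylor coefficient of $\Delta$. The point is a center if and only if $c_n=0$ for all $n\le10^{90}$.
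\end{theorem}

In particular, the elementary centers form a semialgebraic set defined over $\mathbb Q$, and a finite algebraic computation decides whether a given system belongs to it.

A small piecewise quadratic perturbation of an elementary point is \emph{admissible} if, on each side where the point is a focus, the perturbed equilibrium lies on $\Sigma$. Nothing is required on a side with a fold. All perturbations without constant terms are admissible, and these are the ones expanded in \cite{BCT}. So is the translation of one zone along $\Sigma$, which creates a sliding segment and a pseudo-Hopf bifurcation.

\begin{theorem}\label{thm:cyclicity}
At most $10^{90}$ crossing limit cycles bifurcate from an elementary monodromic point of \eqref{eq:Z}, center or not, under admissible perturbations.
\end{theorem}

The constant is surely far from optimal, and we have preferred short estimates to good ones. We do not treat perturbations that move a focus off $\Sigma$. Also, Theorem~\ref{thm:centers} identifies the mechanisms that produce centers, but it does not list the irreducible components of the set of centers.

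Our starting point is that a quadratic field has only two contact points with a general line. We roll $\Sigma$ along the orbit through the second one and use the resulting lines as coordinate curves. This gives a Li\'enard system. When the second contact point is singular the lines form a pencil, and we recover the classical reduction, see \cite{Cop}. In general the Li\'enard functions are transcendental, but they satisfy algebraic differential equations, and this is enough. The comparison of two Li\'enard systems follows ideas of Filippov and Cherkas \cite{Che}; see Christopher \cite{Chr} for the polynomial case and Coll, Prohens, and Gasull \cite{CPG} for discontinuous equations. Our use of all the derivations of a function field is in the spirit of Ax \cite{Ax}. The upper bound adapts the Rolle-type arguments of Khovanskii \cite{Kho} and Gabrielov \cite{Gab} to differential equations that vary with the perturbation.

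The paper is arranged as follows. Section~\ref{sec:lienard} contains the reduction and its consequences for $\Delta$. Theorem~\ref{thm:centers} is proved in Section~\ref{sec:centers}, and Theorems~\ref{thm:order} and \ref{thm:cyclicity} in Section~\ref{sec:bounds}.

\section{Reducing a piecewise quadratic system to two Li\'enard systems}\label{sec:lienard}

Put $X^+=Z^+$ and $X^-(x,y)=(-P^-(x,-y),Q^-(x,-y))$. Both fields are now considered in $y\geq0$, satisfy \eqref{eq:norm}, and have $\phi^\pm$ as forward half-return maps. From here on $(P^\pm,Q^\pm)$ denotes $X^\pm$. We omit the sign when only one field is involved.

\subsection{Rolling the separation line}

\begin{lemma}\label{lem:lienard}
Let $X=(P,Q)$ be quadratic, with $Q(x,0)=x+bx^2$. There are analytic coordinates $(Y,s)$ near the origin, such that $s$ has the sign of $y$ and $Y=x$ on $\Sigma$, in which a positive multiple of $X$ is
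\begin{equation}\label{eq:lienard}
\dot s=Y-F(s),\qquad \dot Y=-g(s).
\end{equation}
The same holds for all quadratic fields close to $X$, with analytic dependence on their coefficients.
\end{lemma}

\begin{proof}
The contact points of $X$ with the line $y=s+\mu x$ are the zeros of
\[
T=(Q-\mu P)(x,s+\mu x)=T_0+T_1x+T_2x^2.
\]
The $T_j$ are polynomials of degree at most $3$ in $(s,\mu)$, with values $0,1,b$ at $(0,0)$. By the implicit function theorem, the equation
\begin{equation}\label{eq:W}
W(s,\mu,\nu)=T_0\nu^2-T_1\nu+T_2=0
\end{equation}
has an analytic solution $\nu=\Lambda(s,\mu)$ with $\Lambda(0,0)=b$. Setting $B=T_1-\nu T_0$ and $p=-T_0/B$, we have
\begin{equation}\label{eq:T}
T=B\,(x-p)(1+\nu x).
\end{equation}
Let $\mu(s)$ solve $\mu'=\Lambda(s,\mu)$, $\mu(0)=0$, and regard $\nu=\mu'$, $B$, and $p$ as functions of $s$. The relation $y=s+\mu(s)x$ defines local coordinates $(x,s)$, and $s$ has the sign of $y$. Since $(1+\nu x)\dot s=\dot y-\mu\dot x=T$, in terms of $\xi=x-p(s)$ we get
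\[
\dot s=B\xi,\qquad \dot x=P(x,s+\mu x)=B\,(A_0+A_1\xi+A_2\xi^2),
\]
which defines the functions $A_j(s)$. Put
\begin{equation}\label{eq:EFg}
\begin{gathered}
E=\exp\Big(-\int_0^sA_2\Big),\qquad f=E\,(p'-A_1),\qquad g=-E^2A_0,\\
F=p(0)+\int_0^sf,\qquad Y=E\xi+F.
\end{gathered}
\end{equation}
Then $Y=x$ for $s=0$, and differentiation gives $\dot s=(B/E)(Y-F)$ and $\dot Y=-(B/E)g$. Every step depends analytically on the coefficients.
\end{proof}

\subsection{A center criterion}

Let the origin be monodromic. Then $F^\pm(0)=0$. Along a return arc $Y$ passes from a positive to a negative value, so the analytic functions $g^\pm$ are positive for small $s>0$. Hence $G^\pm(s)=\int_0^sg^\pm$ is increasing, and $\mathcal F^\pm=F^\pm\circ(G^\pm)^{-1}$ is a convergent Puiseux series. With $z=G^\pm(s)$, the orbits in $z>0$ satisfy
\begin{equation}\label{eq:filippov}
dz/dY=\mathcal F^\pm(z)-Y.
\end{equation}

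\begin{proposition}\label{prop:criterion}
If $\mathcal F^+\equiv\mathcal F^-$, the origin is a center. Otherwise $\Delta(r)\neq0$ for all small $r>0$.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eq:filippov}, because $Y=x$ on $\Sigma$ for both fields. For the second we may assume $\mathcal F^+>\mathcal F^-$ for small $z>0$. Suppose that two small return arcs $z=z^\pm(Y)$ have the same endpoints. Near each endpoint they are graphs $Y=Y^\pm(z)$ of solutions of $dY/dz=1/(\mathcal F^\pm(z)-Y)$, and comparison gives $Y^+(z)<Y^-(z)$. Thus $z^+-z^-$ is positive near the left endpoint and negative near the right one. But by \eqref{eq:filippov} its derivative is positive at every interior zero, a contradiction.
\end{proof}

\subsection{The difference function}\label{sub:difference}

Consider now an elementary point and its admissible perturbations, which form an analytic manifold. On a focus side $G=s^2\cdot(\text{unit})$, and on a fold side $G=s\cdot(\text{unit})$. So $u=\sqrt{2G(s)}$ has an analytic inverse $s=S(u)=u^j\cdot(\text{unit})$, with $j=1$ for a focus and $j=2$ for a fold. Put $\Phi=F\circ S$. In $u>0$, after rescaling time, \eqref{eq:lienard} becomes
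\begin{equation}\label{eq:Phi}
\dot u=Y-\Phi(u),\qquad\dot Y=-u.
\end{equation}
Here $|\Phi'(0)|<2$: for a focus because the eigenvalues are not real, and for a fold because $\Phi'(0)=0$. Polar coordinates around the equilibrium of \eqref{eq:Phi} show that its half-return map extends analytically to a neighborhood of $r=0$, with analytic dependence on parameters.

\begin{proposition}\label{prop:difference}
Let $Z_\e$ be an analytic one-parameter family of admissible perturbations of $Z_0$. Suppose that
\begin{equation}\label{eq:n}
\Phi^+-\Phi^-=\e^a\chi(u,\e),\qquad\chi(u,0)=cu^n+O(u^{n+1}),\quad c\ne0.
\end{equation}
Then $\Delta=\e^a\widetilde\Delta(r,\e)$, where $\widetilde\Delta$ is analytic and $\widetilde\Delta(r,0)=\gamma c\,r^n+O(r^{n+1})$ with $\gamma>0$.
\end{proposition}

\begin{proof}
Let $\phi(r,\tau,\e)$ be the half-return map of \eqref{eq:Phi} for $\Phi=\Phi^-+\tau\chi$, with $\tau$ between $0$ and $\e^a$. The condition $|\Phi'(0)|<2$ holds by convexity. Then
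\[
\widetilde\Delta(r,\e)=\int_0^1\phi_\tau(r,\theta\e^a,\e)\,d\theta.
\]
If $t_*$ is the return time, the first variational equation gives
\[
\phi_\tau=-\frac1\phi\int_0^{t_*}u(t)\,\chi(u(t),\e)\exp\Big(-\int_t^{t_*}\Phi'(u)\Big)dt.
\]
For $\e=0$ all the systems involved have their equilibrium at the origin. Hence $\phi/r$ tends to a negative limit as $r\to0^+$, and $u(t)/r$ tends to a solution of the linearized system that is positive during its half-turn. So $\phi_\tau/(cr^n)$ has a positive limit, continuous in $\theta$, and we integrate.
\end{proof}

\begin{remark}
For a fold, $\Phi=\frac12\big((P_x+Q_y)/P-b\big)u^2+\cdots$, with the derivatives and $P$ evaluated at the origin. If both sides are folds and $n=2$, then $\gamma=\int_0^\pi\sin^3t\,dt=4/3$. We recover Filippov's first constant for a fold--fold point \cite{Fil}.
\end{remark}

\section{Reversibility and integrability of the centers}\label{sec:centers}

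In this section the origin is a center, so $\mathcal F^+\equiv\mathcal F^-$.

\subsection{Two lifts of each derivation}

For $0<t<t_0$ put $s^+=t$ and $s^-=(G^-)^{-1}(G^+(t))$. We evaluate the functions of Lemma~\ref{lem:lienard} for $X^\pm$ at $s^\pm$, so that all of them become functions of $t$ and $F^+=F^-$. Let
\[
\alpha=E^+/E^-,\qquad x^+=x,\qquad x^-=\alpha(x-p^+)+p^-,\qquad y^\pm=s^\pm+\mu^\pm x^\pm.
\]
The map $\Psi(x^+,y^+)=(x^-,y^-)$ is the identity in the coordinates $(Y,z)$. So it sends orbits of $X^+$ to orbits of $X^-$, it is an analytic diffeomorphism in $y>0$, and its composition with $y\mapsto-y$ is a reversing map. Moreover, it is affine on each line $t=\text{const}$.

Let $K=\C(s^\pm,\mu^\pm,\nu^\pm,\alpha)$, a field of meromorphic functions of $t$. It contains $B^\pm$, $p^\pm$, and $A_j^\pm$. It is stable under $D=d/dt$, by \eqref{eq:W} and the identities
\[
Ds^-=\alpha^2A_0^+/A_0^-,\qquad D\mu^\pm=\nu^\pm Ds^\pm,\qquad D\alpha=\alpha\,(A_2^-Ds^--A_2^+).
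\]
On $L=K(x)$ consider the $1$-forms $\omega^\pm=P^\pm dy^\pm-Q^\pm dx^\pm$, with coefficients evaluated at $(x^\pm,y^\pm)$. The $\C$-derivations of $K$ form a finite-dimensional $K$-space. Each such derivation $\partial$ has a unique extension $\partial^\pm$ to $L$ with $\omega^\pm(\partial^\pm)=0$. By \eqref{eq:T}, it is given by
\begin{equation}\label{eq:lift}
\partial^\pm x^\pm=\frac{P^\pm(x^\pm,y^\pm)\,(\partial s^\pm+x^\pm\partial\mu^\pm)}{B^\pm(x^\pm-p^\pm)(1+\nu^\pm x^\pm)}.
\end{equation}
Each lift is $K$-linear. It also preserves brackets, because $\omega^\pm$ is pulled back from a plane and so $\omega^\pm\wedge d\omega^\pm=0$.

Since $\Psi$ preserves orbits, $D^+=D^-$, and we denote both by $D$. With $p=p^+$,
\begin{equation}\label{eq:Dx}
Dx=\frac{A_0^+}{x-p}+A_1^++A_2^+(x-p),\qquad A_0^+\neq0.
\end{equation}
The other derivations may have two different lifts. The next lemma shows that this forces a symmetry.

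\begin{lemma}\label{lem:symmetry}
Suppose that $\partial^+\ne\partial^-$ for some $\partial$. Then there is a non-zero $V\in L\,\partial_x$ such that $[\partial^\pm,V]\in KV$ for every $\partial$ and both signs.
\end{lemma}

\begin{proof}
Let $\mathfrak H$ be the sum of all finite-dimensional $K$-subspaces of $L\,\partial_x$ that are stable under $[D,\cdot\,]$. The differences $\partial^+-\partial^-$ form one such subspace, since
\[
[D,\partial^+-\partial^-]=[D,\partial]^+-[D,\partial]^-.
\]
Hence $\mathfrak H\neq0$. If $U$ is such a subspace, so is the span of $U$ and all the $[\partial^\pm,U]$, by the Jacobi identity. Thus $\mathfrak H$ is stable under every $[\partial^\pm,\cdot\,]$. Consequently the field $\mathcal E\subset L$ generated over $K$ by the ratios of elements of $\mathfrak H$ is stable under every $\partial^\pm$. If $\mathcal E=K$, then $\mathfrak H=KV$ and we are done. Assume $\mathcal E\neq K$.

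We claim that every non-zero element of $\mathcal E$ has even order at $x=p$. Put $D_j=D-j\,\partial_x(Dx)$. Then $[D,h\partial_x]=(D_1h)\partial_x$ and $D_{i+j}(h_1h_2)=h_2D_ih_1+h_1D_jh_2$. Let $h\neq0$ be a homogeneous polynomial of degree $j$, over $K$, in the coefficients of elements of $\mathfrak H$. By these identities $h$ lies in a finite-dimensional $D_j$-stable space. If $h=c(x-p)^m+\cdots$, then \eqref{eq:Dx} gives
\[
D_jh=(m+j)A_0^+c\,(x-p)^{m-2}+\cdots.
\]
If $m+j$ were odd, the iterates $D_j^ih$ would have the distinct orders $m-2i$, which is impossible in finite dimension. So $m\equiv j\pmod2$. Each element of $\mathcal E$ is a quotient of two such polynomials of the same degree, and the claim follows.

In particular $\mathcal E\ne L$. By L\"uroth's theorem $\mathcal E=K(R)$, where $R$ is a rational function of $x$ of degree at least $2$. After a M\"obius transformation, $R(\infty)=\infty$. Fix $\partial$ and a sign, and write $\partial^\pm R=\varrho(R)$ with $\varrho$ rational over $K$.

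We examine poles over the algebraic closure of $K$. By \eqref{eq:lift}, at points where $R$ is finite, $\partial^\pm R$ can only have simple poles, at $x=p$ and at the zero of $1+\nu^\pm x^\pm$. If $R(p)$ is finite, the claim applied to $R-R(p)$ gives $R_x(p)=0$, and the first pole disappears. At most one simple pole is left. A finite pole of $\varrho$ would produce at least $\deg R\geq2$ such poles, counted with multiplicity. Therefore $\varrho$ is a polynomial.

Next, $\partial^\pm x^\pm=O(x)$ as $x\to\infty$. This is clear from \eqref{eq:lift} if $\nu^\pm\neq0$ in $K$. If $\nu^\pm=0$, then $\mu^\pm=0$, so $\partial\mu^\pm=0$ and it holds again. Hence $\partial^\pm R=O(R)$ and $\deg\varrho\le1$. The field $V=\partial_x/R_x$ satisfies $VR=1$, and so $[\partial^\pm,V]=-\varrho'V\in KV$.
\end{proof}

\subsection{The three types of centers}

\begin{proof}[Proof of Theorem~\ref{thm:centers}]
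Suppose first that the components of $\Psi$ are algebraic functions. Being analytic in $y>0$ and continuous up to $\Sigma$, they are semialgebraic on a small half-disc. If $\Psi$ is affine, we have (a). Otherwise some component $\psi$ has non-zero Hessian. Since $\psi$ is affine on the lines $t=\text{const}$,
\[
\psi_{xx}+2\mu^+\psi_{xy}+(\mu^+)^2\psi_{yy}=0.
\]
So $\mu^+$ is an algebraic function of $(x,y)$, and restricting to $x=0$ we see that $\mu^+(s)$ is algebraic. The same argument with $\Psi^{-1}$ applies to $\mu^-(s)$.

On a side with $b\neq0$, consider the contact point $q(s)=(-1/\nu,\,s-\mu/\nu)$. Both $X(q)$ and $q'=(\nu'/\nu^2)(1,\mu)$ are parallel to $(1,\mu)$. If $\nu$ is not constant, $q(s)$ therefore describes an invariant algebraic curve. If $\nu$ is constant, $q$ is fixed while $\mu=bs$ varies, so $X(q)=0$. Thus both fields are exceptional and (b) holds.

Suppose now that $\Psi$ is not algebraic. Let $M$ be a smooth affine variety with function field $K$. Evaluation at $t$, outside a discrete set, defines an arc $m(t)$ in $M$, and the surface $\mathcal S=\{(m(t),x)\}$ is Zariski dense in $M\times\C$. The rational maps $\pi^\pm=(x^\pm,y^\pm)$ from $M\times\C$ to $\C^2$ are dominant, and $\pi^-=\Psi\circ\pi^+$ on $\mathcal S$. Near a general point of $\mathcal S$, we construct non-constant Liouvillian first integrals $\widetilde H^\pm$ of $\omega^\pm$ that agree on $\mathcal S$.

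\emph{Case 1: $\partial^+\neq\partial^-$ for some $\partial$.} Take $V$ from Lemma~\ref{lem:symmetry} and write $[\partial^\pm,V]=\eta^\pm(\partial)V$. This defines rational $1$-forms $\eta^\pm$ on $M$. Put $\theta^\pm=\omega^\pm/\omega^\pm(V)$. Evaluating on $V$ and on the lifts, which together span the derivations of $L$, we get $d\theta^\pm=-\eta^\pm\wedge\theta^\pm$. Hence $d\eta^\pm\wedge\theta^\pm=0$, and contraction with $V$ gives $d\eta^\pm=0$. So we can define
\[
\widetilde H^\pm=\int\exp\Big(\int\eta^\pm\Big)\,\theta^\pm,
\]
with all primitives vanishing at the chosen point. Since $D^+=D^-$, we have $\eta^+(D)=\eta^-(D)$. Also $\theta^\pm(D)=0$ and $\theta^\pm(V)=1$. Thus $\eta^+=\eta^-$ and $\theta^+=\theta^-$ on $\mathcal S$, and $\widetilde H^+=\widetilde H^-$ there.

\emph{Case 2: $\partial^+=\partial^-$ for all $\partial$.} Then $\omega^+$ and $\omega^-$ are proportional. As $\Psi$ is not algebraic, through a general point there passes an algebraic curve on which $\pi^+$ is constant and $\pi^-$ is not. Both forms vanish on this curve, so its image under $\pi^-$ is invariant for $X^-$. A planar polynomial field with infinitely many irreducible invariant algebraic curves has a rational first integral \cite{Jou}. We take its composition with $\pi^-$ as both $\widetilde H^+$ and $\widetilde H^-$.

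In either case, choose the point of $\mathcal S$ so that $\pi^\pm$ are submersions there and its image under $\pi^+$ lies on a small return arc. Then $\widetilde H^\pm=H^\pm\circ\pi^\pm$, where $H^\pm$ is a first integral of $X^\pm$. It is Liouvillian, being the composition of $\widetilde H^\pm$ with an algebraic local section of $\pi^\pm$. Moreover $H^+=H^-\circ\Psi$. Taking real or imaginary parts, we may assume that $H^\pm$ are real and non-constant. We continue them along the orbits to a band of return arcs. The identity $H^+=H^-\circ\Psi$ persists, so $H^+=H^-$ on $\Sigma$. This gives (c).
\end{proof}

\section{Upper bounds for the order and the cyclicity}\label{sec:bounds}

By Proposition~\ref{prop:difference}, we have to bound the exponent $n$ in \eqref{eq:n} independently of the family and of $a$. We fix the family $Z_\e$. The functions of Lemma~\ref{lem:lienard} are then power series in $(s,\e)$.

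\subsection{Orders of series in two variables}

Let $\K=\bigcup_{m\geq1}\C((t^{1/m}))((\e^{1/m}))$, and let $C$ be the subfield of series that do not involve $t$. Both are algebraically closed, by Puiseux's theorem, and $C$ is the kernel of $\vartheta=t\,\partial/\partial t$. If $\e^a$ is the lowest power of $\e$ in $w\ne0$, and $t^k$ is the lowest power of $t$ in its coefficient, we put
\[
v(w)=(a,k),\qquad o(w)=k.
\]
With the lexicographic order, $v$ is a valuation. We agree that $v(0)=\infty$ and $o(0)=0$. We use three facts.
\begin{enumerate}
\item[(V1)] $v(\vartheta w)\geq v(w)$, with equality if $o(w)\neq0$.
\item[(V2)] A root $w$ of a non-zero polynomial $\sum c_j\zeta^j$ satisfies $|o(w)|\le2\max|o(c_j)|$.
\item[(V3)] Let $v(\sigma)=(0,\kappa)$ with $\kappa>0$. The substitution $h\mapsto h(\sigma)$ embeds $\C((t))((\e))$ in $\K$, and changes the value $(a,k)$ into $(a,\kappa k)$. If $h\notin C$, the map
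\[
w\mapsto\frac{h(\sigma+\sigma w)-h(\sigma)}{(\vartheta h)(\sigma)}
\]
is a bijection of $\{v>0\}$ that preserves $v$.
\end{enumerate}
The first is immediate. The second holds because two non-zero terms $c_jw^j$ must have the same value. For the third, Taylor's formula writes the map as $w+\sum_{j\ge2}c_jw^j$, with $c_j=\big(\binom{\vartheta}{j}h\big)(\sigma)/(\vartheta h)(\sigma)$, and $v(c_j)\geq0$ by (V1). This series is inverted first at order zero in $\e$, by iteration in powers of $t$, and then order by order in $\e$.

For a tuple $\bu$ of elements of $\K$, let $N_\bu(d)$ be the supremum of $|o(\Pi(\bu))|$ over all polynomials $\Pi$ of total degree at most $d$ with coefficients in $C$. We say that $\bu$ has \emph{type $e$} if $\vartheta u_j=\Pi_j(\bu)/\Pi_0(\bu)$ for all $j$, with such polynomials of degree at most $e$.

\begin{lemma}\label{lem:tower}
\begin{enumerate}
\item[(i)] Let $m$ be a root of $\Pi(\bu,\zeta)\not\equiv0$, where $\Pi$ has total degree at most $\ell$. Then $N_{\bu,m}(d)\le2N_\bu(2\ell d)$. If $\bu$ has type $e$, then $(\bu,m)$ has type $e+\ell$.
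\item[(ii)] Let $\bu$ have type $e$ and contain an element $r$ with $v(r)=(0,\kappa)$, $\kappa>0$. For the functions $\mu,\nu$ of either side,
\[
N_{\bu,\mu(r),\nu(r)}(d)\le180d\,N_\bu\big(200d\,(e+10d+1)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Discard the coefficients of $\Pi$ that vanish at $\bu$. If $h$ has degree at most $d$, then $h(\bu,m)$ is a root of the resultant $\operatorname{Res}_\zeta(\Pi,\zeta'-h)$. This is a non-zero polynomial in $\zeta'$ whose coefficients have degree at most $2\ell d$ in $\bu$, and we apply (V2). For the type, replace $\Pi$ by a $\zeta$-derivative having $m$ as a simple root, and differentiate $\Pi(\bu,m)=0$.

(ii) Let $\Pi$ have degree at most $d$, with $\Pi(\bu,\mu(r))\neq0$. This value is the product of the leading coefficient of $\Pi(\bu,\zeta)$ and at most $d$ factors $w=\mu(r)-m$, where $m$ is a root. If $v(m)\le0$, then $v(w)=v(m)$, so $|o(w)|\le2N_\bu(d)$. If $v(m)>0$, we may substitute $(r,m)$ in the power series $\Lambda$, and
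\[
\vartheta w=\big(\Lambda(r,m)\vartheta r-\vartheta m\big)+\big(\Lambda(r,\mu(r))-\Lambda(r,m)\big)\vartheta r.
\]
The last term has value at least $v(w)+v(r)>v(w)$. So, by (V1), either $o(w)=0$ or $w$ has the same value as $\Lambda(r,m)\vartheta r-\vartheta m$. The latter is a quotient of polynomials of degree at most $e+d+1$ in $(\bu,m,\Lambda(r,m))$. Now $\Lambda(r,m)$ is a root of $W(r,m,\zeta)$, which has total degree at most $5$ and is non-zero because $v(T_1(r,m))=0$. Applying (i) twice, $|o(w)|\le8N_\bu(20d(e+d+1))$. Therefore
\[
N_{\bu,\mu(r)}(d)\le9d\,N_\bu\big(20d(e+d+1)\big).
\]
We finish by adjoining $\nu(r)$, using (i) with $\ell=5$.
\end{proof}

The tuple $(t)$ has type $1$ and $N_t(d)=d$. Hence, on either side,
\begin{equation}\label{eq:oneside}
N_{t,\mu(t),\nu(t)}(d)\le10^6d^3.
\end{equation}

\subsection{The contact of the two Li\'enard curves}

We say that a function of $s$ has \emph{degree at most $d$} if it is a quotient of two polynomials of degree at most $d$ in $(s,\mu,\nu)$, over $C$. By \eqref{eq:W},
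\[
W_\nu\frac d{ds}=W_\nu\partial_s+\nu W_\nu\partial_\mu-(W_s+\nu W_\mu)\partial_\nu.
\]
So $(t,\mu(t),\nu(t))$ has type $6$, and if $h$ has degree at most $d$, then $h'$ and $h'/h$ have degree at most $2d+4$. Whenever the denominators do not vanish identically, we define
\[
\varphi=\frac fg,\qquad\lambda=\frac{\varphi'}\varphi,\qquad J=\frac{\varphi^3g}{\varphi'}=-\frac{(p'-A_1)^2}{A_0\lambda},\qquad I=\frac\lambda{J'}.
\]
The exponential $E$ cancels in the last three. The functions $p,A_2,A_1,A_0$ have degrees at most $4,4,8,12$. Consequently $p'-A_1,\lambda,J,J',I$ have degrees at most $20,76,128,260,336$; we only use that these are below $400$. Since $o(E)=0$, \eqref{eq:oneside} gives
\begin{equation}\label{eq:K0}
|o(h)|\le K_0=10^{15}\quad\text{for }h=\vartheta F,\ \vartheta G,\ \varphi,\ \vartheta\varphi,\ \vartheta J.
\end{equation}

\begin{proposition}\label{prop:bound}
The exponent $n$ in \eqref{eq:n} is at most $10^{90}$.
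\end{proposition}

\begin{proof}
Suppose $n>10^{90}$. We first transfer the high contact between the curves $(G^\pm,F^\pm)$ to the curves $(J^\pm,I^\pm)$, and then show that it is impossible for these.

Let $\kappa=j^-/j^+\le2$, with $j^\pm$ as in Section~\ref{sub:difference}. For functions $U^\pm,V^\pm$, we say that $(U,V)$ has \emph{defect} $\delta$ if $U^+\notin C$ and there is $\sigma\in\K$ such that
\[
v(\sigma)=(0,\kappa),\qquad U^-(\sigma)=U^+(t),\qquad\big|o\big(V^-(\sigma)-V^+(t)\big)\big|=\delta.
\]
The choice $\sigma=S^-(\sqrt{2G^+(t)})$ shows that $(G,F)$ has defect $n/j^+\ge n/2$. There are two operations on pairs of defect $\delta>2K_0$. In both we write $h=V^-(\sigma)-V^+$ and assume $|o(\vartheta U^\pm)|\le K_0$.

\emph{Differentiation.} We have
\[
\vartheta h=\big((V'/U')^-(\sigma)-(V'/U')^+\big)\,\vartheta U^+.
\]
By (V1), the pair $(U,V'/U')$ has defect at least $\delta-K_0$.

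\emph{Exchange.} Assume also $|o(\vartheta V^\pm)|\le K_0$. In the identity
\[
\vartheta h=(\vartheta V^-)(\sigma)\,\vartheta\sigma/\sigma-\vartheta V^+,
\]
both terms on the right have $|o|\le2K_0$, whereas $|o(\vartheta h)|=\delta$. So their leading terms cancel. Hence $V^\pm\notin C$ and $v((\vartheta V^-)(\sigma))=v(\vartheta V^+)<v(h)$. By (V3) there is $\widetilde\sigma=\sigma(1+w)$ with $V^-(\widetilde\sigma)=V^+$ and $v(w)=v(h)-v(\vartheta V^+)>0$. By (V3) again,
\begin{equation}\label{eq:exchange}
v\big(U^-(\widetilde\sigma)-U^+\big)=v(\vartheta U^+)+v(w)>v(U^+).
\end{equation}
Thus $(V,U)$ has defect at least $\delta-2K_0$.

Using \eqref{eq:K0}, we apply these operations along the chain
\[
(G,F)\to(G,\varphi)\to(\varphi,G)\to(\varphi,g/\varphi')\to(\varphi,J)\to(J,\varphi).
\]
The fourth arrow multiplies the difference by $\varphi^-(\sigma)^3=(\varphi^+)^3$ and costs at most $3K_0$. The exchanges show that $\varphi^\pm$ and $J^\pm$ are not constant, so $J^\pm$ and $I^\pm$ are defined. For the last $\sigma$, put $\rho=\varphi^-(\sigma)/\varphi^+-1$. Then $v(\rho)>0$ by \eqref{eq:exchange}, and
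\[
\vartheta\rho/(1+\rho)=\big(I^-(\sigma)-I^+\big)\,\vartheta J^+.
\]
The total loss is at most $11K_0$, and we arrive at
\begin{equation}\label{eq:JI}
J^-(\sigma)=J^+\notin C,\qquad\big|o\big(I^-(\sigma)-I^+\big)\big|>10^{89}.
\end{equation}

Let $\bu=(t,\mu^+(t),\nu^+(t))$ and $\ell=10^8$. If $v(r)=(0,\kappa)$, write $\bu[r]=(\bu,r,\mu^-(r),\nu^-(r))$. When such an $r$ is a root of a polynomial $\Pi(\bu,\zeta)\not\equiv0$ of total degree at most $\ell$, Lemma~\ref{lem:tower} and \eqref{eq:oneside} give
\begin{equation}\label{eq:r}
N_{\bu[r]}(800)\le144000\,N_{\bu,r}(2\cdot10^{13})\le288000\,N_\bu(4\cdot10^{21})\le2\cdot10^{76}.
\end{equation}

We claim that $N_{\bu,\sigma}(\ell)\le10^{86}$. Factoring $\Pi(\bu,\zeta)$, it suffices to prove $|o(\sigma-r)|\le10^{77}$ for each root $r\neq\sigma$. If $v(\sigma-r)\le v(\sigma)$, then $v(\sigma-r)$ equals $v(\sigma)$ or $v(r)$, and we use (V2). Otherwise $v(r)=v(\sigma)$, and (V3) gives
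\[
v\big(J^-(r)-J^+\big)=v(\vartheta J^+)+v(\sigma-r)-v(\sigma).
\]
The element $J^-(r)-J^+$ is a quotient of polynomials of degree at most $800$ in $\bu[r]$. So the claim follows from \eqref{eq:r} and \eqref{eq:K0}.

Finally, eliminate $\nu^-$ from $J^-$ by the resultant used in Lemma~\ref{lem:tower}(i). We obtain a non-zero polynomial $R$ over $C$ such that $R(s,\mu^-(s),J^-(s))=0$. It has degree at most $4000$ in the first two variables and at most $2$ in the third. By \eqref{eq:JI},
\[
R(\sigma,\mu^-(\sigma),J^+)=0.
\]
Since $J^+$ is transcendental over $C$, the polynomial $R(\zeta_0,\zeta_1,J^+)$ is not zero. After clearing denominators, it has total degree at most $4800$ in $(\bu,\zeta_0,\zeta_1)$. If $R(\sigma,\zeta_1,J^+)\equiv0$, then $\sigma$ is a root of one of its non-zero coefficients, and \eqref{eq:r} holds with $r=\sigma$. If not, two applications of Lemma~\ref{lem:tower}(i) and the claim give
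\[
N_{\bu[\sigma]}(800)\le4N_{\bu,\sigma}(2\cdot4800\cdot8000)\le4\cdot10^{86}.
\]
In both cases $|o(I^-(\sigma)-I^+)|\le2N_{\bu[\sigma]}(800)<10^{87}$, which contradicts \eqref{eq:JI}.
\end{proof}

\subsection{Weak foci and small limit cycles}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Define the $c_n$ by $\Phi^+-\Phi^-=\sum c_nu^n$. Under \eqref{eq:norm}, the Taylor coefficients of $\mu$, $E$, $F$, and $G$ are found recursively as polynomials over $\mathbb Q$ in the coefficients of the field. Inverting $u^2=2G(s)$ needs only arithmetic operations and, on a focus side, the square root of $g'(0)$. If all the $c_n$ vanish, then $\Delta\equiv0$. Otherwise we apply Propositions~\ref{prop:difference} and \ref{prop:bound} to the constant family $Z_\e=Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclicity}]
Suppose that a sequence of admissible systems tending to $Z$ has $m$ crossing limit cycles tending to the origin. Near the origin the crossing region consists of two intervals, and a closed orbit meets each of them once. So these cycles give $m$ isolated zeros of $\Delta$. Consider the semianalytic set of tuples $(\widehat Z,r_0,\ldots,r_m)$ such that $\widehat Z$ is admissible, $r_1<\cdots<r_m$ are zeros of its difference function, and $r_0$ is not. Its closure contains $(Z,0,\ldots,0)$. By the curve selection lemma \cite{Loj}, there is an analytic arc that starts at this point and lies in the set for small $\e>0$.

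For the corresponding family $Z_\e$ we have $\Delta\not\equiv0$, so \eqref{eq:n} holds for some $a$ and $n$. By Proposition~\ref{prop:difference}, $\widetilde\Delta(\cdot,0)$ has a zero of order $n$ at the origin, while $\widetilde\Delta(\cdot,\e)$ has $m$ distinct zeros tending to it. Rolle's theorem gives $m\le n$, and $n\le10^{90}$ by Proposition~\ref{prop:bound}.
\end{proof}

\end{document}
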